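\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eop}{\hfill$\blacksquare$}

\begin{document}
\begin{center}
{\bf THE ASYMPTOTIC NUMBER OF GROUPS\\ WITH ABELIAN SYLOW SUBGROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
A{\scriptsize BSTRACT}: {\footnotesize We give an asymptotic formula for the number of groups of order at most $x$ whose Sylow subgroups are abelian. Almost all of them are extensions of an elementary abelian $3$-group by an abelian group of exponent $4$. The insoluble ones are counted as well.}
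\end{quote}

{\bf 1. Introduction}

A finite group is an {\it $A$-group} if all its Sylow subgroups are abelian. Put
$$A(x):=\ \mbox{number of isomorphism classes of $A$-groups of order}\ \le x.$$
Logarithms are to the base $2$, and throughout
$$L:=\log x,\qquad \theta:=\log 3,\qquad K:=3\theta^2+6\theta-1=16.046\ldots$$
The enumeration of $A$-groups goes back to Dickenson [D]. McIver and Neumann [MN] showed that at most $n^{1+\log n}$ of them have order $n$. Bounds in terms of the largest exponent in the prime factorization of $n$ are due to Pyber [P] and, in the soluble case, to Venkataraman [V1]. Lower bounds come from small varieties of metabelian groups [BNV, Ch.~18]; see also [BQ]. These results place $\log A(x)$ between two different constant multiples of $L^2$. The problem of the correct leading term is discussed in [V2] and [AV]. The recent theorem that almost all finite groups are $2$-groups of class two [LQ], [SX] says nothing about it, because a nilpotent $A$-group is abelian. We shall prove that
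\begin{equation}\label{lead}
\log A(x)\ \sim\ L^2/K .
\end{equation}

The lower bound comes from nested pairs of binary codes. Let $Y\subseteq X\subseteq\F_2^b$ be subspaces with $\dim X=a$ and $\dim Y=a-c$. Let $T:=C_4^{\,c}\times C_2^{\,a-c}$, and choose an epimorphism $\pi:T\to X$ which maps $\{t\in T\mid t^2=1\}$ onto $Y$. Let $t\in T$ multiply the $i$-th coordinate of $\F_3^b$ by $(-1)^{\pi(t)_i}$. We call the resulting $A$-group
$$G(X,Y):=\F_3^b\rtimes T$$
{\it standard}. It has order $3^b2^{a+c}$, and by (\ref{flag}) below the choice of $\pi$ is immaterial. The group determines the $b$ characters by which $T$ acts on the Sylow $3$-subgroup. Hence it determines $(X,Y)$ up to a permutation of the coordinates.

Write $\gb{n}{j}$ for the number of $j$-dimensional subspaces of $\F_2^n$, and put
$$\omega(a,b,c):=\frac1{b!}\gb{b}{a}\gb{a}{c},\qquad
W(x):=\sum_{\substack{0\le c\le a\le b\\ 3^b2^{a+c}\le x}}\omega(a,b,c).$$
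Then $A(x)\ge W(x)$. The familiar bounds $2^{j(n-j)}\le\gb{n}{j}\le4\cdot2^{j(n-j)}$ give
\begin{equation}\label{omega}
\log\omega(a,b,c)=F(a,b,c)-\log b!+O(1),
\end{equation}
where $F(a,b,c):=a(b-a)+c(a-c)$. Put
$$\lambda:=\frac{2L}K,\qquad a^*:=\theta\lambda,\qquad b^*:=\frac{3(\theta+1)}2\,\lambda,\qquad c^*:=\frac{\theta-1}2\,\lambda .$$
Direct substitution shows that at the point $(a^*,b^*,c^*)$
\begin{equation}\label{star}
a+\theta b+c=L,\qquad F=L^2/K,\qquad \nabla F=\lambda\,(1,\theta,1).
\end{equation}
Rounding this point down yields $\log W(x)\ge L^2/K-O(L\log L)$. The groups with $c=0$, whose link with code equivalence is well known (see [BQ]), only give the denominator $4\theta(\theta+1)=16.388\ldots$ So the elements of order $4$ matter.

The upper bound in (\ref{lead}) is proved in Section 2. In Section 3 it is sharpened to
\begin{equation}\label{asym}
A(x)\ \sim\ W(x),
\end{equation}
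so that almost all $A$-groups are standard. For this we adapt Wild's count [W] of inequivalent binary codes. Section 4 treats the question, raised in [BNV, Ch.~22], of how rare the insoluble $A$-groups are.

\vskip 0.8cm
{\bf 2. The proof of $\log A(x)\sim L^2/K$}

Subgroups and quotients of $A$-groups are $A$-groups. An $A$-group acts on a normal $p$-subgroup through a $p'$-group. We also use the following known facts.

(I) If $P$ is a Sylow subgroup of an $A$-group $G$, then $P=(P\cap G')\times(P\cap Z(N_G(P)))$. In particular $Z(G)\cap G'=1$. See [G, Thm.~7.4.4].

(II) A finite abelian $p$-group acted on by a $p'$-group is a direct sum of homocyclic indecomposable modules. All composition factors of such a summand are isomorphic, and the summand is determined by this factor and its length. See [G, Thm.~5.2.2] and [Ha].

(III) A nonabelian simple group $S$ with abelian Sylow $2$-subgroups is $PSL_2(2^n)$, or $PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or $J_1$, or a Ree group ${}^2G_2(q)$. If $S\le H\le\Aut S$ and $H$ has abelian Sylow $2$-subgroups, then $|H:S|$ is odd. See [Wt], [B]. From the list one reads off that $6$ divides $|S|$, and that the elements of odd order in $\Out S$ form a cyclic group $C(S)$. Moreover $C(A_5)=1$, and $|S|\ge504$ if $S\ne A_5$.

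For an $A$-group $G$ put $G_0:=G$, $G_1:=G'$, $G_2:=G''$, $G_3:=G'''$. If $i\ge3$ and $G_i\ne1$, let $G_{i+1}:=G_i'$ unless $G_i$ is perfect. In that case let $G_{i+1}$ be the intersection of the maximal normal subgroups of $G_i$. We write $D:=G/G'$, and for $i\ge1$ we call $G_i/G_{i+1}$ the {\it $i$-th layer}. A layer is either abelian or a direct product of nonabelian simple groups. For soluble groups the next statement goes back to Taunt [T].

{\bf Lemma 1:} If the $i$-th layer $N$ is abelian, then $G/G_{i+1}$ splits over $N$, and $G_{i-1}$ acts nontrivially on each $G$-composition factor of $N$.

{\it Proof.} Let $P$ be a Sylow subgroup of $G$ and $P_j:=P\cap G_j$. We claim that $P_{j+1}$ is a direct factor of $P_j$ for all $j$. If $G_{j+1}=G_j'$ this is (I). Otherwise let $C:=C_{G_j}(P_{j+1})$, so that $P_j\le C$. By the Frattini argument the image of $C$ in $G_j/G_{j+1}$ is normal, hence perfect. Thus $C'$ has the same image as $C$, and comparing Sylow subgroups gives $P_j=P_{j+1}(P_j\cap C')$. The product is direct since $P_{j+1}\cap C'\le Z(C)\cap C'=1$.

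Now assume without loss that $G_{i+1}=1$. By the claim $N\cap P$ is complemented in $P$ for every Sylow subgroup $P$. By Gasch\"utz's theorem [Hu, I.17] this implies that $N$ is complemented in $G$. Finally $N\le G_{i-1}'$, so $C_N(G_{i-1})=1$ by (I). By (II) each composition factor of $N$ is isomorphic to a submodule of $N$. \eop

Decompose each abelian layer into indecomposable modules. Decompose each nonabelian layer $G_i/G_{i+1}$ into minimal normal subgroups $S^j$ of $G/G_{i+1}$. These summands and factors are the {\it pieces} of $G$. The {\it weight} of a piece $R$ is $\log|R|$. The {\it size} of an abelian piece is the order of its composition factors. The {\it type} of a piece is its size and length, respectively the pair $(S,j)$. Thus $G$ is built from $D$ by attaching one piece at a time, layer after layer, and every intermediate group is a quotient of $G$.

Pieces of small size occur only near the top.

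{\bf Lemma 2:} An abelian piece of the first layer has size $\ge3$. An abelian piece of the second layer has size $\ge25$, or it has size $8$ and $G$ induces on it the Frobenius group of order $21$. All later abelian pieces have size $\ge343$.

{\it Proof.} Let $V$ be a composition factor of the piece, of characteristic $p$, and let $H$ be the $p'$-group induced on $V$. By Lemma 1 we have in the three cases $H\ne1$, $H'\ne1$ and $H''\ne1$ respectively. The first assertion follows. Let $V$ have dimension $n$ over $\F_q:=\End_H(V)$. Then $n$ divides $|H|$, so $p\nmid n$.

If $H'\ne1$ and $q^n<25$, then $(q,n)$ is $(3,2)$ or $(2,3)$. In the former case $H$ would be a $2$-group and so abelian. In the latter case $H$ is the Frobenius group of order $21$.

Suppose that $H''\neq1$ and $q^n<343$. If $n=2$, then by (I) the group $H'\le SL_2(q)$ misses the unique involution $-1$. So $|H'|$ is odd and $H'$ has no absolutely irreducible representation of degree $2$. This makes $H'$ abelian, a contradiction. There remain
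$$(q,n)\ =\ (2,3),\ (4,3),\ (2,5),\ (2,7),\ (3,4),\ (3,5),\ (5,3).$$
By (III) the group $H$ is soluble. (In the last case $|H|$ divides $2^7\cdot3\cdot31$, and no order of a simple group in (III) does.) Its Fitting subgroup is abelian and self-centralizing. Hence $E:=H/C_H(O_r(H))$ is nonabelian for some prime $r\ne p$. Then $O_r(H)$ is not cyclic, and $|E|$ is prime to $pr$. Moreover $E$ permutes faithfully the linear characters of $O_r(H)$ that occur in $V\otimes\overline{\F}_q$, so $E\le\Sym(n)$.

If $p=2$ this forces $n=7$, $|E|=21$ and $r\in\{5,31,127\}$. If $p=3$ it forces $n=5$, $10\mid|E|$ and $r\in\{11,13\}$. If $p=5$ it forces $|E|=6$ and $r=31$. In each case $GL_n(q)$ has cyclic Sylow $r$-subgroups, a contradiction. \eop

Call a piece {\it large} if it is nonabelian or has size $\ge343$.

{\bf Lemma 3:} Let $H$ be the group built so far, and prescribe the type of the next piece $R$. The number of ways to attach $R$ is at most
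\begin{enumerate}
\item[(a)] $|H|$ if $R$ is abelian;
\item[(b)] $|H|^{(j-1)/2}$ if $R=A_5^{\,j}$, and $|H|^{(j+1)/2}$ if $R=S^j$ with $S\neq A_5$;
\item[(c)] $|\Hom(D,C(S))|$ if $R=S$;
\item[(d)] $|H|^{(\log|R|)/8.4}$ if $R$ is large.
\end{enumerate}
In (b) the number $j$ is necessarily odd.

{\it Proof.} In (a) the new group is $R\rtimes H$. By (II) it is determined by a simple $H$-module of known characteristic, and there are at most $|H|$ of these.

If $R=S^j$, the new group is determined by a homomorphism $H\to\Out(S)\wr\Sym(j)$ up to conjugacy. Hence it is determined by the stabilizer $U\le H$ of one factor, which has index $j$, together with a homomorphism $U\to\Out S$. By (III) the latter maps into $C(S)$. So it can be chosen in at most $|H|$ ways, and in one way if $S=A_5$. Since $H/H'=D$, we also get (c).

A Sylow $2$-subgroup of the new group is abelian and meets each of the $j$ factors nontrivially, so it normalizes each of them. Thus $U$ comes from the largest quotient of $H$ of odd order, which is soluble. In particular $j$ is odd. We reach $U$ by passing to a maximal subgroup at most $\log_3j\le(j-1)/2$ times. By Wall [Wl] a soluble group has fewer maximal subgroups than elements. This gives (b). Finally (d) follows from (a) and (b), because $\log343>8.4$, $\log504>8.4$ and $\log60>4.2$. \eop

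For the pieces of the first layer the bound (a) is too wasteful, because it ignores the automorphisms of $D$. Taking them into account leads to the following optimization problem. For real $t\ge0$ and a finitely supported sequence $e=(e_1,e_2,\ldots)$ of nonnegative reals put
$$J:=\sum_se_s,\qquad f(t,e):=Jt-\frac12J^2-\frac12\sum_se_s^2 .$$

{\bf Lemma 4:} Let $1\le\rho\le\theta$ and $\ell:=\rho t+\sum_sse_s$. Then
$$f(t,e)\ \le\ \ell^2/(3\rho^2+6\rho-1).$$
If $\rho=\theta$, $\ell\le L$ and $f(t,e)\ge L^2/K-o(L^2)$, then $(J,\,t,\,J-e_1)=(a^*,b^*,c^*)+o(L)$.

{\it Proof.} We may assume $J>0$. Put $z_s:=e_s/J$ and $g:=\sum sz_s+\frac\rho2\left(1+\sum z_s^2\right)$. Then
\begin{equation}\label{sq1}
\rho f\ =\ J\ell-gJ^2\ =\ \frac{\ell^2}{4g}-g\Bigl(J-\frac\ell{2g}\Bigr)^2 .
\end{equation}
Let $z^*:=\left(\frac{\rho+1}{2\rho},\frac{\rho-1}{2\rho},0,0,\ldots\right)$. Expanding $g$ around $z^*$ and using $\sum z_s=1$ one finds
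\begin{equation}\label{sq2}
g\ =\ \frac{3\rho^2+6\rho-1}{4\rho}+\sum_{s\ge3}\Bigl(s-\frac{\rho+3}2\Bigr)z_s+\frac\rho2\sum_s(z_s-z_s^*)^2 .
\end{equation}
Since $s-\frac{\rho+3}2\ge\frac s5$ for $s\ge3$, the inequality follows. Under the additional hypotheses we must have $\ell=L-o(L)$ and $g\to K/(4\theta)$, and (\ref{sq1}) gives $J=a^*+o(L)$. By (\ref{sq2}) also $z_1\to z_1^*$, $z_2\to z_2^*$ and $\sum_{s\ge3}sz_s\to0$. So $J-e_1=c^*+o(L)$ and $\sum se_s=a^*+c^*+o(L)$. Hence $t=b^*+o(L)$. \eop

Let $D$ be any finite abelian group and $Q\ge3$ an integer. For $\alpha\in\Aut D$ let $\varphi_Q(\alpha)$ be the number of homomorphisms $D\to C_{Q-1}$ fixed by $\alpha$. For real $t\ge0$ put
$$B(D,Q,t):=\frac1{|\Aut D|}\sum_{\alpha\in\Aut D}\varphi_Q(\alpha)^t .$$
If $t$ is an integer, the Cauchy--Frobenius lemma identifies this with the number of orbits of $\Aut D$ on $t$-tuples of such homomorphisms. We allow real $t$ so that H\"older's inequality can separate different values of $Q$.

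{\bf Lemma 5:} Put $K_3:=K$, and $K_Q:=17$ for $Q\ge4$. If $|D|\le x$ then, with an absolute implied constant,
$$\log B(D,Q,t)\ \le\ (\log|D|+t\log Q)^2/K_Q+O(L\log L).$$

{\it Proof.} Let $m:=Q-1$ and let $\Delta$ be the character group of $D$, written additively. Then $\varphi_Q(\alpha)$ is the order of $\{\chi\in\Delta\mid m\chi=0,\ (\alpha-1)\chi=0\}$. We have $|\End\Delta|\le x^2|\Aut\Delta|$, since each homocyclic component of each Sylow subgroup contributes a factor less than $4$. Letting $\alpha-1$ range over all of $\End\Delta$ we obtain
\begin{equation}\label{sumU}
B(D,Q,t)\ \le\ x^2\sum_{U\le\Delta,\ mU=0}|U|^t\ \frac{|\Hom(\Delta/U,\Delta)|}{|\End\Delta|}.
\end{equation}
At the cost of a factor $x^{O(1)}$ we fix the isomorphism types of $U$ and $\Delta/U$.

The number of such $U$ is given by Hall polynomials [M, Ch.~II], but a direct estimate suffices. For an abelian $p$-group $P$ of order $\le x$ put $a_i(P):=\dim(p^{i-1}P/p^iP)$ and $n(P):=\sum_i\binom{a_i(P)}2$. Factoring out a subgroup of order $p$ lowers exactly one $a_i$ by $1$. The number of subgroups which lower a given $a_i$ is $(p^{a_i}-p^{a_{i+1}})/(p-1)$. This is $0$ or lies between $p^{a_i-1}$ and $2p^{a_i-1}$. So the number of composition series of $P$ lies between $p^{n(P)}$ and $(2L)^{\log|P|}p^{n(P)}$. Counting composition series through $U$ shows that at most
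$$(2L)^{\log|P|}\,p^{\,n(P)-n(U)-n(P/U)}$$
subgroups $U\le P$ have prescribed isomorphism types of $U$ and $P/U$.

Let $p$ be a prime dividing $m$, and let $p^k$ be its exact power in $m$. Let $a_i$, $j_i$ and $a_i-d_i$ be the invariants of the Sylow $p$-subgroups of $\Delta$, $U$ and $\Delta/U$. (We suppress their dependence on $p$.) Then $j_i=0$ for $i>k$, and $\sum j_i=\sum d_i$. The prime $p$ contributes $p^{-\sum a_id_i}$ to the fraction in (\ref{sumU}), and
$$\sum_i\left(\binom{a_i}2-\binom{j_i}2-\binom{a_i-d_i}2-a_id_i\right)=-\frac12\sum_i(j_i^2+d_i^2).$$
So the logarithm of our part of (\ref{sumU}) is at most
\begin{equation}\label{expo}
t\log|U|-\frac12\sum_{p\mid m}\log p\,\sum_i(j_i^2+d_i^2)+O(L\log L).
\end{equation}
Define
$$e_s:=\frac1{\log m}\sum_{p\mid m}\log p\sum_{(s-1)k<i\le sk}d_i ,$$
so that $\log|U|=J\log m$. Since $\sum_pk\log p=\log m$, the number $e_s$ is a weighted mean of some of the $d_i$, and $J$ is a weighted mean of the $j_i$ with $i\le k$. By Cauchy--Schwarz, (\ref{expo}) is at most $f(t,e)\log m+O(L\log L)$.

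The Sylow $p$-subgroup of $\Delta/U$ maps onto that of $p^k\Delta$, so $0\le d_i\le a_i-a_{i+k}$. Therefore $a_i\ge d_i+d_{i+k}+d_{i+2k}+\cdots$. Summation over $i$ and $p$ gives $\log|D|\ge\log m\sum se_s$. Now apply Lemma 4 with $\rho:=\log Q/\log m$. It yields the asserted bound with the denominator $(3\rho^2+6\rho-1)\log m$. For $Q=3$ this equals $K$. For $Q\ge4$ it is at least
$$(12\rho-4)\log m\ =\ 12\log Q-4\log(Q-1)\ >\ 17 .$$
\eop

Next we attach parameters $a,b,c$ to an arbitrary $A$-group $G$ of order $\le x$. Let $T$ be the Sylow $2$-subgroup of $D$, with $m_i$ cyclic factors of order $2^i$. Let $b$ be the number of pieces of size $3$. They lie in the first layer, and the action of $D$ on them is described by a homomorphism $\pi:T\to\F_2^b$. Put
$$X_i:=\pi\{t\in T\mid t^{2^i}=1\},\qquad d_i:=\dim(X_i/X_{i-1}),$$
$$X:=\pi(T),\qquad a:=\dim X,\qquad c:=a-d_1 .$$
We claim:
\begin{equation}\label{flag}
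d_i\le m_i,\ \mbox{and the flag $(X_i)$ determines $\pi$ up to $\Aut T$.}
\end{equation}
Indeed, the elements of order $\le2^i$ have an image $E_i$ in $T/T^2$ with $\dim(E_i/E_{i-1})=m_i$, and $\pi$ maps $E_i$ onto $X_i$. A basis of $X$ adapted to $(X_i)$ can be lifted, and then completed by vectors in the kernel of $\pi$, to a basis adapted to $(E_i)$. So two maps with the same flag differ by an automorphism of $T/T^2$ that preserves all $E_i$. It lifts to $T$, since a generator of a cyclic factor of order $2^i$ may be sent to any element of order $\le2^i$.

One more parameter is needed. For a simple $D$-module $V$, let the {\it component} $N_V$ be the sum of the pieces of $N:=G'/G''$ with composition factor $V$. Call it {\it heavy} if $\log|N_V|>\sqrt L$, and let $h$ be the total weight of the heavy components. Given $\eta>0$, call a triple $(a,b,c)$ {\it close} if each entry is within $\eta L$ of the corresponding entry of $(a^*,b^*,c^*)$. Call $G$ {\it typical} if its triple is close and $h\le\eta L$. The next Lemma completes the proof of (\ref{lead}).

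{\bf Lemma 6:} One has $\log A(x)\le L^2/K+O(L^{3/2})$. For each $\eta>0$ there is $\eta'>0$ such that, for large $x$, at most $2^{(1/K-\eta')L^2}$ of the $A$-groups of order $\le x$ are not typical.

{\it Proof.} Put $y:=\log|D|$ and divide the pieces into five classes.

$\cP_1$: the pieces in heavy components, of total weight $h$.

$\cP_2$: the other pieces of the first layer, $t_Q$ of which have size $Q$.

$\cP_3$: the pieces of size $8$ in the second layer, $u$ in number.

$\cP_4$: the other pieces of size $<343$ in the second layer, of total weight $w$.

$\cP_5$: all remaining pieces, of total weight $r$. They are large by Lemma 2.

The {\it shape} of $G$ consists of the isomorphism type of $D$, the list of the types, layers and classes of the pieces, and the partition of $\cP_1$ into components. There are at most $x^2$ lists of integers $\ge2$ with product $\le x$, each of length $\le L$. Hence there are $2^{O(L\log L)}$ shapes. Fix one and put
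$$Z:=\sum_Qt_Q\log Q+3u+w,\qquad s_Q:=\frac{t_Q\log Q}Z .$$
Then $y+h+Z\le L-r$. (If $Z=0$, the classes $\cP_2,\cP_3,\cP_4$ are empty, and we put $s_3:=0$.) We attach the pieces in the order $\cP_2,\cP_1,\cP_3,\cP_4,\cP_5$, each time bounding the logarithm of the number of choices.

A piece of size $Q$ in $\cP_2$ is given by a homomorphism $D\to\F_Q^\times$. Only the $\Aut D$-orbit of the tuple of these homomorphisms matters. By the Cauchy--Frobenius lemma and H\"older's inequality (note that $\sum s_Q\le1$), the number of orbits is
$$\frac1{|\Aut D|}\sum_\alpha\prod_Q\varphi_Q(\alpha)^{t_Q}\ \le\ \prod_QB\Bigl(D,Q,\frac Z{\log Q}\Bigr)^{s_Q}.$$
So by Lemma 5 the class $\cP_2$ contributes at most
\begin{equation}\label{c2}
\sum_Qs_Q\,\frac{(y+Z)^2}{K_Q}+O(L\log L).
\end{equation}
There are at most $\sqrt L$ heavy components, each given by one character of $D$. So $\cP_1$ contributes at most $L^{3/2}$. Now $M:=G/G''=N\rtimes D$ is known, and the pieces of $\cP_3$ and $\cP_4$ are $M$-modules. Observe that the image of $N$ in any quotient of $M$ is the direct sum of the images of its components.

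A piece of $\cP_3$ yields an epimorphism from $M$ onto the Frobenius group of order $21$. Exactly one component $N_V$ survives, and $|V|=7$. The kernel is generated by $C_D(V)$, the other components, and the kernel of a homomorphism $\psi:N_V\to C_7$. Each kernel belongs to two simple modules of order $8$. Choosing $V$ and one of the two modules for all pieces, and $\psi$ whenever $N_V$ is not heavy, contributes $O(L^{3/2})$.

Suppose that $u_V$ of these pieces belong to the heavy component $N_V$. As $D$ acts on $N_V$ by scalars, every automorphism of $N_V$ extends to an automorphism of $M$ fixing $D$ and the other components. So the number of choices for the tuple of the $\psi$ is at most $B(N_V,8,u_V)$. By H\"older's inequality this is at most $B(N_V,8,Z/3)^{3u_V/Z}$. Thus $\cP_3$ contributes at most
\begin{equation}\label{c3}
\frac{3u}Z\cdot\frac{(h+Z)^2}{17}+O(L^{3/2}).
\end{equation}
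On a simple $M$-module of order $<343$ only a bounded number of components act nontrivially. They can be selected in $L^{O(1)}$ ways. Factoring out the others leaves a group of order at most $2^{y+h+O(\sqrt L)}$. Therefore
\begin{equation}\label{few}
M\ \mbox{has at most}\ 2^{y+h+O(\sqrt L)}\ \mbox{simple modules of order}\ <343 .
\end{equation}
The class $\cP_4$ has at most $w/\log25$ members. Since $4\log25>17$, it contributes at most
\begin{equation}\label{c4}
\frac{w(y+h)}{\log25}+O(L^{3/2})\ \le\ \frac wZ\cdot\frac{(y+h+Z)^2}{17}+O(L^{3/2}).
\end{equation}
Let the pieces of $\cP_5$ have weights $r_1,\ldots,r_n$ in the order of attachment. By Lemma 3(d) they contribute at most
\begin{equation}\label{c5}
\sum_i\frac{r_i(L-r_i-\cdots-r_n)}{8.4}\ \le\ \frac{L^2-(L-r)^2}{16.8}.
\end{equation}
The numbers $s_Q$, $3u/Z$ and $w/Z$ add up to $1$. By (\ref{c2}), (\ref{c3}), (\ref{c4}), (\ref{c5}) the logarithm of the number of groups of our shape is at most
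\begin{equation}\label{total}
s_3\frac{(y+Z)^2}K+(1-s_3)\frac{(L-r)^2}{17}+\frac{L^2-(L-r)^2}{16.8}+O(L^{3/2}).
\end{equation}
Since $K<16.8$, the first assertion follows.

Suppose that the second assertion fails for some $\eta$. Then along a sequence $x\to\infty$ there are $2^{L^2/K-o(L^2)}$ groups which are not typical. We may assume that they share their shape and their numbers $d_i$. By (\ref{total}) we have $r=o(L)$, $s_3\to1$ and $y+Z=L-o(L)$. Hence $h=o(L)$ and $y+\theta b\ge y+\theta t_3=L-o(L)$. So the pieces other than those of size $3$ have total weight $o(L)$, and by Lemma 3 they can be attached in $2^{o(L^2)}$ ways.

By (\ref{flag}) the pieces of size $3$ are given by a flag in $\F_2^b$ with steps $d=(d_1,d_2,\ldots)$. The logarithm of the number of such flags is
$$a(b-a)+\sum_{i<j}d_id_j+O(L)\ =\ f(b,d)+O(L).$$
Thus $f(b,d)\ge L^2/K-o(L^2)$, whereas $\theta b+\sum id_i\le\theta b+\log|T|\le L$. Lemma 4 gives $(a,b,c)=(a^*,b^*,c^*)+o(L)$. So our groups are typical after all, a contradiction. \eop

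\vskip 0.8cm
{\bf 3. The main Theorem}

Here is the precise form of (\ref{asym}).

{\bf Theorem:} There is $\varepsilon>0$ such that
$$A(x)\ =\ \bigl(1+O(x^{-\varepsilon})\bigr)\sum_{\substack{0\le c\le a\le b\\ 3^b2^{a+c}\le x}}\frac1{b!}\gb{b}{a}\gb{a}{c},$$
and all but a proportion $O(x^{-\varepsilon})$ of the $A$-groups of order $\le x$ are standard. With $\beta:=3(\theta+1)/K=0.4832\ldots$ one has
\begin{equation}\label{three}
\log A(x)\ =\ \frac{L^2}K-\beta L\log\frac{\beta L}{\rm e}+o(L).
\end{equation}

Two more Lemmas are needed. Let $\nu(a,b,c)$ be the number of orbits of $\Sym(b)$ on the pairs $Y\subseteq X\subseteq\F_2^b$ with $\dim X=a$ and $\dim Y=a-c$. Wild [W] proved that the number of inequivalent binary codes of length $b$ is asymptotic to the number of all such codes divided by $b!$. Codes of prescribed dimension are studied in [DR]. We prove the version required here. As in [W], and going back to [BF], the invariant subspaces are covered by intervals of the subspace lattice.

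{\bf Lemma 7:} If $b/3\le a\le2b/3$, then $\nu(a,b,c)=\bigl(1+O(2^{-b/10})\bigr)\,\omega(a,b,c)$.

{\it Proof.} Let $\xi(\sigma)$ be the proportion of $a$-dimensional subspaces fixed by $\sigma\in\Sym(b)$. The proportion of fixed pairs is no larger. By the Cauchy--Frobenius lemma it suffices to show that $\sum_{\sigma\ne1}\xi(\sigma)=O(2^{-b/10})$.

Let $\sigma$ have $r$ cycles, so that $\tau:=\sigma-1$ has nullity $r$ and rank $s:=b-r$. If $X$ is invariant and $U:=\tau X$, then $U\subseteq{\rm im}\,\tau$ and $U\subseteq X\subseteq\tau^{-1}U$. This interval has length $r$. So the number of invariant $X$ is at most $\sum_j\gb{s}{j}\gb{r}{a-j}$.

For a nonzero term put $u:=j/a$ and $v:=(s-j)/(b-a)$. Both lie in $[0,1]$, and $s/b$ lies between them. Hence $u(1-v)+v(1-u)\ge rs/b^2$, and
\begin{align*}
j(s-j)+(a-j)(r-a+j)&=a(b-a)\bigl(1-u(1-v)-v(1-u)\bigr)\\
&\le a(b-a)-\tfrac29rs .
\end{align*}
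Thus $\xi(\sigma)\le16(b+1)2^{-2rs/9}$. As $\sigma$ is a product of $s$ transpositions, the permutations $\sigma\ne1$ with $r\ge\sqrt b$ contribute at most
$$16(b+1)\sum_{1\le s\le b-\sqrt b}\left(b^22^{-2(b-s)/9}\right)^s\ =\ O(b^42^{-b/9}).$$
(Consider $s\le b/2$ and $s>b/2$ separately.)

Now let $r<\sqrt b$. Regard $\F_2^b$ as a module over a polynomial ring in one variable, which acts as $\sigma$. It has $r$ generators, and hence so has every submodule. There are thus at most $2^{rb}$ invariant subspaces. These permutations contribute at most $b!\,2^{b^{3/2}-2b^2/9}$. \eop

{\bf Lemma 8:} Let $\eta$ be small enough and $x$ large. For all real $\kappa\ge2$ and $x'\le x$, the sum of $\omega(a,b,c)$ over the close triples with $3^b2^{a+c}\le x'/\kappa$ is at most $\kappa^{-0.98\lambda}\,W(x')$.

{\it Proof.} If the sum is not empty, then $\log\kappa\le4\eta L$ by (\ref{star}). Since $\theta$ is irrational, boundedly many of its multiples are $0.01$-dense modulo $1$. So there are integers $u,v$ with $0\le u=O(1)$ and
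$$0.99\log\kappa\ \le\ u\theta+v\ \le\ \log\kappa .$$
Clearly $v=O(\log\kappa)$. The map $(a,b,c)\mapsto(a,b+u,c+v)$ sends our triples injectively to triples counted by $W(x')$. On the segment joining a triple to its image, $\nabla F=\lambda(1,\theta,1)+O(\eta L)$ by (\ref{star}). By (\ref{omega}) the map therefore increases $\log\omega$ by at least
$$0.99\lambda\log\kappa-O(\eta L\log\kappa)-O(\log L)\ \ge\ 0.98\lambda\log\kappa .$$
\eop

{\it Proof of the Theorem.} Fix a small $\eta$. By Lemma 6 and the lower bound for $W(x)$ in Section 1, the groups which are not typical are negligible. For a typical group $G$ put
$$k:=\frac{|G|}{3^b2^{a+c}},\qquad \delta:=\log|T|-a-c=\sum_ii(m_i-d_i)+\sum_{i\ge3}(i-2)d_i .$$
Then $k$ is an integer with $\log k\le4\eta L$. Explicitly
\begin{equation}\label{k}
k\ =\ 2^\delta\cdot|D:T|\cdot\prod_{R\ {\rm of\ size}\ 3}\frac{|R|}3\cdot\prod_{{\rm other}\ R}|R| .
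\end{equation}
If $k=1$, then $G$ is the standard group $G(X,X_1)$. Since $a^*/b^*=0.408\ldots$, Lemma 7 applies to all close triples. So at most $(1+O(x^{-\varepsilon}))W(x)$ typical groups have $k=1$. For $k\ge2$ and large $x$ we claim:
\begin{equation}\label{local}
\mbox{At most}\ 2\,\omega(a,b,c)\,k^{0.97\lambda}\ \mbox{typical groups have given}\ a,b,c,k .
\end{equation}
First choose the orbit of $(X,X_1)$, in at most $2\omega(a,b,c)$ ways. Number the pieces of size $3$ so that $(X,X_1)$ is a fixed representative of this orbit.

Next choose the numerical data: the isomorphism type of $D$, the $d_i$, the lengths of the $b$ numbered pieces, and the types and layers of the other pieces. By (\ref{k}) they are encoded by an ordered factorization of $k$ in which each factor carries one of $L^{O(1)}$ labels, stating what it accounts for. There are at most $k^2$ factorizations, each with at most $\log k$ factors. This gives $k^{O(\log L)}$ choices.

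The subspace $X_2$ has codimension at most $\delta$ in $X$. So the rest of the flag is determined by at most $\delta$ linear forms on the $c$-dimensional space $X/X_1$. As $c^*=(0.292\ldots)\lambda$, there are at most $2^{c\delta}\le(2^\delta)^{0.3\lambda}$ choices. By (\ref{flag}) the pieces of size $3$ are now attached.

Each remaining piece $R$ can be attached in at most $|R|^{0.96\lambda}$ ways. If $R$ is large, this follows from Lemma 3(d), since $L/8.4=(0.955\ldots)\lambda$. Otherwise $R$ lies in the first or second layer. In the first layer there are at most $|D|=2^y$ choices, and in the second at most $2^{y+h+O(\sqrt L)}$ by (\ref{few}). Now
$$y+h\ \le\ a+c+\log k+h\ \le\ a^*+c^*+7\eta L,\qquad a^*+c^*=(1.877\ldots)\lambda .$$
So for small $\eta$ there are at most $2^{1.9\lambda}$ choices. This is at most $|R|^{0.95\lambda}$ because $|R|\ge4$.

Multiplying these bounds and using (\ref{k}) we get $2\omega(a,b,c)k^{0.96\lambda+O(\log L)}$, which proves (\ref{local}). By Lemma 8 the number of typical groups with $k\ge2$ is therefore at most
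$$2\,W(x)\sum_{k\ge2}k^{-0.01\lambda}\ =\ O(x^{-\varepsilon})\,W(x).$$
Together with $A(x)\ge W(x)$ this proves the first two assertions.

It remains to estimate $W(x)$. For a triple in its defining sum put $\ell:=a+\theta b+c\le L$, and write $(a,b,c)=\frac\ell L(a^*,b^*,c^*)+z$. Then $z$ lies in the plane $a+\theta b+c=0$, on which
$$F=-(1+\theta^{-1})a^2+(1-\theta^{-1})ac-c^2$$
is negative definite. By (\ref{star}) we have $F(a,b,c)=\ell^2/K+F(z)$. Since $L^2-\ell^2\ge(L-\ell)^2$, it follows that $F(a,b,c)\le L^2/K-\gamma(b-b^*)^2$ for some constant $\gamma>0$. Moreover $b^*=\beta L$, and Stirling's formula gives
$$\log b!\ =\ b^*\log(b^*/{\rm e})+O\bigl((|b-b^*|+1)\log L\bigr).$$
As there are $O(L^3)$ triples, (\ref{omega}) yields the upper bound in (\ref{three}), even with error $O(\log^2L)$.

For the lower bound fix $\zeta>0$. By the irrationality of $\theta$ there is a triple with $L-\zeta\le\ell\le L$ whose distance from $(a^*,b^*,c^*)$ is bounded in terms of $\zeta$. For this triple $F\ge L^2/K-\zeta\lambda-O_\zeta(1)$. Since $\zeta$ is arbitrary, (\ref{three}) follows. \eop

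\vskip 0.8cm
{\bf 4. About a question of Blackburn, Neumann and Venkataraman}

Among the open problems in [BNV, Ch.~22] (see also [V2]) is the question whether the insoluble $A$-groups are asymptotically negligible, and how large their proportion is.

For individual orders the proportion need not tend to $0$. If $p>60$ is prime, then every group of order $60p$ is $C_p\rtimes H$ with $|H|=60$. There are boundedly many such groups, and one of them is $A_5\times C_p$. For orders up to $x$ there is a precise answer. Let $I(x)$ be the number of insoluble $A$-groups of order $\le x$. We claim that
\begin{equation}\label{ins}
I(x)\ =\ \bigl(1+O(x^{-\varepsilon})\bigr)\,A(x/60).
\end{equation}
The groups $A_5\times H$ show that $I(x)\ge A(x/60)$, by the Krull--Remak--Schmidt theorem. For the upper bound, Lemma 6 again allows us to assume that $G$ is typical. Being insoluble, $G$ has a piece $R=S^j$, and $|R|$ divides $k$. If $k=60$, then by (\ref{k}) and Lemma 3(c) the group $G$ is the direct product of $A_5$ and a standard group.

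Otherwise $k\ge120$. In this case we improve the estimate for the one piece $R$: it can be attached in at most $(|R|/60)^{0.96\lambda}$ ways. For $R=A_5$ this is Lemma 3(c). For $R=S\ne A_5$ the same Lemma gives at most $|D:T|\le k\le2^{4\eta L}$ ways, which suffices when $\eta$ is small. For $j\ge3$ use Lemma 3(b), the inequality $L/8.4\le0.96\lambda$, and
$$\frac{j-1}2\ \le\ \frac{\log(60^j/60)}{8.4},\qquad\qquad\frac{j+1}2\ \le\ \frac{\log(504^j/60)}{8.4}.$$
Since $\log k=O(\log(k/60))$, the bound in (\ref{local}) becomes $2\omega(a,b,c)(k/60)^{0.97\lambda}$. Apply Lemma 8 with $x'=x/60$ and $\kappa=k/60$. It shows that the number of typical insoluble groups with $k\ge120$ is at most
$$2\,W(x/60)\sum_{k\ge120}(k/60)^{-0.01\lambda}\ =\ O(x^{-\varepsilon})\,A(x/60).$$
This proves (\ref{ins}). It also shows that almost every insoluble $A$-group is the direct product of $A_5$ and a standard group. Finally (\ref{three}) and (\ref{ins}) give the proportion:
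$$\frac{I(x)}{A(x)}\ =\ x^{-(2\log60)/K+o(1)},\qquad\mbox{where}\quad\frac{2\log60}K=0.7362\ldots$$

\begin{center}
{\bf References}
\end{center}
\begin{enumerate}
\item[{[AV]}] Arushi and G. Venkataraman, Enumeration of groups in some special varieties of $A$-groups, arXiv:2409.08586.
\item[{[B]}] E. Bombieri, Thompson's problem ($\sigma^2=3$), Invent. Math. {\bf 58} (1980) 77--100.
\item[{[BF]}] L. Brickman and P.A. Fillmore, The invariant subspace lattice of a linear transformation, Canad. J. Math. {\bf 19} (1967) 810--822.
\item[{[BNV]}] S.R. Blackburn, P.M. Neumann and G. Venkataraman, Enumeration of Finite Groups, Cambridge University Press 2007.
\item[{[BQ]}] L. Babai and Y. Qiao, Polynomial-time isomorphism test for groups with abelian Sylow towers, Proc. STACS 2012, 453--464.
\item[{[D]}] G.A. Dickenson, On the enumeration of certain classes of soluble groups, Quart. J. Math. Oxford {\bf 20} (1969) 383--394.
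\item[{[DR]}] A. Di Giusto and A. Ravagnani, The asymptotic number of equivalence classes of linear codes with given dimension, arXiv:2510.14424.
\item[{[G]}] D. Gorenstein, Finite Groups, Harper and Row 1968.
\item[{[Ha]}] M.E. Harris, On $p'$-automorphisms of abelian $p$-groups, Rocky Mountain J. Math. {\bf 7} (1977) 751--752.
\item[{[Hu]}] B. Huppert, Endliche Gruppen I, Springer 1967.
\item[{[LQ]}] Y. Li and Y. Qiao, From almost tight $p$-group enumeration to $2$-group domination among finite groups, arXiv:2610.14509.
\item[{[M]}] I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press 1995.
\item[{[MN]}] A. McIver and P.M. Neumann, Enumerating finite groups, Quart. J. Math. Oxford {\bf 38} (1987) 473--488.
\item[{[P]}] L. Pyber, Enumerating finite groups of given order, Ann. of Math. {\bf 137} (1993) 203--220.
\item[{[SX]}] N. Su and B. Xia, Almost all finite groups are $2$-groups of class two, arXiv:2610.11092.
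\item[{[T]}] D.R. Taunt, On $A$-groups, Proc. Cambridge Philos. Soc. {\bf 45} (1949) 24--42.
\item[{[V1]}] G. Venkataraman, Enumeration of finite soluble groups with abelian Sylow subgroups, Quart. J. Math. Oxford {\bf 48} (1997) 107--125.
\item[{[V2]}] G. Venkataraman, Enumeration of groups in varieties of $A$-groups: a survey, arXiv:1911.01924.
\item[{[W]}] M. Wild, The asymptotic number of binary codes and binary matroids, SIAM J. Discrete Math. {\bf 19} (2005) 691--699.
\item[{[Wl]}] G.E. Wall, Some applications of the Eulerian functions of a finite group, J. Austral. Math. Soc. {\bf 2} (1961) 35--59.
\item[{[Wt]}] J.H. Walter, The characterization of finite groups with abelian Sylow $2$-subgroups, Ann. of Math. {\bf 89} (1969) 405--514.
\end{enumerate}

\end{document}
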